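# Polymatrix Games are PPAD-hard Beyond Bounded Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interaction graphs on which polymatrix games with constantly many actions can be solved efficiently. Fix any class of graphs that is closed under induced subgraphs, and any bound $m\ge 14$ on the number of actions. If the connected graphs in the class have bounded vertex cover number, then an exact Nash equilibrium can be found in polynomial time. In every other case the problem is PPAD-complete. The main step is hardness for trees of depth two in which the root has seven actions and all other players have two. We also obtain hardness for two-action games on a matching plus six vertices, and for paths with fourteen actions per player.

## 1 Introduction

In a *polymatrix game* the players sit on the vertices of an *interaction graph*, and every edge carries a two-player game. A player uses one mixed strategy against all neighbours and collects the total of the resulting payoffs. Finding a Nash equilibrium is PPAD-complete, even when the number of actions per player is constant [3, 7].

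Since the work of Kearns, Littman, and Singh [14], it has been hoped that a sufficiently simple graph makes such games tractable. Elkind, Goldberg, and Goldberg [11] solved two-action games on paths and cycles, and proved hardness for graphical games of bounded pathwidth. Deligkas, Fearnley, and Savani [9] (DFS) proved hardness for caterpillars with twenty actions and for paths with four hundred actions. They asked where the boundary between easy and hard tree games lies.

These reductions lay out a computation along the graph, so they need long paths. They do not tell us whether shallow graphs, such as trees of bounded depth, are tractable. More generally, they leave open which graph classes are.

**Our contribution.** We answer this question for all classes closed under induced subgraphs, whenever players may have fourteen or more actions. Assuming that PPAD is not solvable in polynomial time, *a class is tractable if and only if its connected graphs have bounded vertex cover number* (Theorem 6.4). The tractable side is an elementary enumeration algorithm, and the theorem says that no further class can be added to it.

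The core of the proof is PPAD-hardness for *subdivided stars*, which consist of a centre with legs of length two (Theorem 4.4). The centre has seven actions and every other player has two. These trees have diameter four and treedepth three. To our knowledge, this is the first hardness result for constant-action games whose graphs have no long paths. Both values are optimal, since connected graphs of treedepth two and trees of diameter three have vertex covers of size at most two.

The same construction gives hardness for two-action games whose graph becomes a matching after six vertices are deleted (Theorem 4.2). It also lowers the number of actions needed for paths from four hundred to fourteen (Theorem 5.2).

The legs of a subdivided star communicate only through the six real numbers that describe the centre's strategy, so we cannot lay out a circuit in the usual way. Instead we use the fact that a leg can have several equilibria against the same strategy of the centre, which lets it act as a memory cell. Two of the six numbers drive two $n$-bit registers made of such cells. The other four force a circuit attached to each register to be evaluated correctly. The pair of registers then behaves like a point of an exponentially large grid, on which we draw an End-of-Line instance.

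**Related work.** Constant-action tree polymatrix games have an FPTAS [15], so our hardness results necessarily concern high precision. On general graphs, even constant approximations are PPAD-hard [8]. Games in which every edge is zero-sum are tractable on all graphs [1]. For *pure* equilibria of graphical games with bounded in-degree, Jiang and Safari [13] gave a classification of graph classes in terms of treewidth.

We use several known ideas. Our memory cell is the relay of Preisach's model of hysteresis [17], and Z-shaped best-response curves were exploited in [11]. Drawing End-of-Line in the plane is due to Chen and Deng [2]. Packing many equations into one weighted sum is standard in reductions to Subset Sum. Lemma 3.7 is a form of the universal approximation theorem [6]. Section 5 uses copying gadgets in the style of [7] and the player-merging step of DFS. Lemma 6.1 uses cell enumeration in fixed dimension, as was done for markets in [10]. Lemmas 6.2 and 6.3 are a simple variant of a Ramsey-type theorem of Choi, Furuya, Kim, and Park [4].

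## 2 Preliminaries

**Polymatrix games.** A game consists of a graph, at most $m$ actions for each vertex, and a rational payoff matrix for each endpoint of each edge. Matrices may be zero. The payoff of an action is an affine function of the mixed strategies of the player's neighbours. Conversely, any rational affine functions can be realised, by adding the constant terms to the matrix of one incident edge. We specify all of our games in this way.

In a *Nash equilibrium*, every action played with positive probability is a best response. We write $\mathrm{Nash}(\mathcal C,m)$ for the problem of finding an exact equilibrium of a game whose graph lies in the class $\mathcal C$. Rational equilibria always exist, and the problem is in PPAD [12].

We describe a two-action player by the probability $z$ of its second action and by its *gain* $g$, the payoff of the second action minus that of the first. The player is best responding when $z>0\Rightarrow g\ge0$ and $z<1\Rightarrow g\le 0$.

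**Graphs.** A class is *hereditary* if it is closed under induced subgraphs. A *vertex cover* is a set of vertices that meets every edge. The *subdivided star* $S_N$ has vertices $c,u_1,v_1,\dots,u_N,v_N$ and edges $cu_i$ and $u_iv_i$. A game on a subgraph of $G$ extends to $G$ by using zero matrices, and equilibria of the extension restrict to equilibria of the original game.

**End-of-Line.** Let $\mathbf 0$ and $\mathbf 1$ be the all-zeros and all-ones strings. We are given circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ with $P(\mathbf 1)=\mathbf 1\ne S(\mathbf 1)$. A string $u\in\{0,1\}^n$ is an *end* if $P(S(u))\ne u$, or if $u\neq\mathbf 1$ and $S(P(u))\ne u$. Finding an end is PPAD-complete [7, 16]. The usual source is $\mathbf 0$, and we have complemented all bits.

**Relays.** For an *input* $t\in\mathbb R$, a *threshold* $h\ge0$, and a *middle value* $\mu\in(0,1)$, let $R(t;h,\mu)$ be the set of $z\in[0,1]$ that satisfy the following.

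- (R1) If $z>0$ then $t\ge -h$.
- (R2) If $z<1$ then $t\le h$.
- (R3) If $0<z<\mu$ then $t\ge h$.
- (R4) If $\mu<z<1$ then $t\le -h$.

So $z=1$ when $t>h$, and $z=0$ when $t<-h$. When $|t|<h$, the possible values are $0$, $\mu$, and $1$. The middle value is $1/2$ unless we say otherwise. A *step* is a relay with $h=0$.

**Definition 2.1 (Relay system).** A relay system has six *dials* $x\in[-4,4]^6$ and relays $z_1,\dots,z_N$. Relay $i$ has an affine input $\ell_i(x)$, a threshold $h_i$, and a middle value $\mu_i$. Dial $j$ has a *force* $F_j(z)$, which is affine in $z$. All data are rational. A *solution* is a pair $(x,z)$ with $z_i\in R(\ell_i(x);h_i,\mu_i)$ for all $i$, such that for all $j$
$$x_j>-4\ \Rightarrow\ F_j(z)\ge0,\qquad\qquad x_j<4\ \Rightarrow\ F_j(z)\le 0 .$$

We will see in Section 4 that a solution always exists.

## 3 Hardness of relay systems

In this section we reduce End-of-Line to solving a relay system. The dials are called $a,b,r_1,r_2,r'_1,r'_2$. Lemmas 3.1 to 3.6 describe an arbitrary solution of the system that we build.

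**Registers.** The register $A=(A_1,\dots,A_n)$ consists of $n$ relays with input $a$, where $A_i$ has threshold $h_i=3-i/(n+1)$. Thus $3>h_1>\dots>h_n>2$. The register $B$ is defined in the same way, with input $b$.

A register is *Boolean* if it lies in $\{0,1\}^n$, and *settled* if it lies in $\{0,\frac12,1\}^n$. Define
$$\mathrm{pos}(B)=\sum_{i=1}^n4^{-i}B_i,\qquad \varepsilon=4^{-n}/8 .$$
The next lemma says that one linear form can compare a register with a Boolean string, even when the register is not settled. It holds equally for $A$ and $a$.

**Lemma 3.1.**

1. If $|b|\le2$ then $B$ is settled. If $b\ge3$ then $B=\mathbf 1$, and if $b\le-3$ then $B=\mathbf 0$.
2. Let $w\in\{0,1\}^n$ with $w\ne B$, let $i$ be the first index at which they differ, and let $L=\mathrm{pos}(B)-\mathrm{pos}(w)$. If $w_i=0$, then either $L>\varepsilon$, or $L>0$ and $b>2$. If $w_i=1$, then either $L<-\varepsilon$, or $L<0$ and $b<-2$.

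*Proof.* The first part is immediate from (R1)–(R4). For the second, suppose that $w_i=0$, the other case being symmetric. If $B_i\ge1/2$, then
$$L\ge 4^{-i}/2-\sum_{k>i}4^{-k}>4^{-i}/6>\varepsilon .$$
If $0<B_i<1/2$, then (R3) gives $b\ge h_i>2$. For each $k>i$ we then have $b>h_k$, and so $B_k=1$. Hence $L\ge4^{-i}B_i>0$. ∎

**Listening to a sum.** The input of a relay depends only on the dials. We can nevertheless make relays respond to an affine function of other relays, by using a dial as an intermediary.

**Lemma 3.2.** Let $U$ be an affine function of the relays, and let $0<H_1<\dots<H_k$ and $0<c_1<\dots<c_k<4$ be rational. We can add $2k-1$ steps and define the force on a dial $r$ so that, for each $i$ and each choice of sign,
$$r\ge\pm c_i\ \Rightarrow\ U\ge\pm H_i,\qquad\qquad r\le\pm c_i\ \Rightarrow\ U\le\pm H_i .$$

*Proof.* List the numbers $\pm c_i$ as $d_1<\dots<d_{2k}$, and the numbers $\pm H_i$ as $K_1<\dots<K_{2k}$. For each $l<2k$, add a step $z_l$ with input $r-(d_l+d_{l+1})/2$. The force on $r$ is $U-V$, where
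$$V=K_1+\sum_{l<2k}(K_{l+1}-K_l)z_l .$$
If $r\ge d_l$, then $z_1=\dots=z_{l-1}=1$, so $V\ge K_l$. Since $r>-4$, we also have $U\ge V$. If $r\le d_l$, then $z_l=\dots=z_{2k-1}=0$, so $V\le K_l$. Since $r<4$, we also have $U\le V$. ∎

Consider a relay $z$ with input $r$, threshold $c_i$, and middle value $\mu$. Applying the lemma to each of (R1)–(R4) shows that $z\in R(U;H_i,\mu)$. We say that $z$ *listens to $U$ with threshold $H_i$*. The function $U$ may itself depend on $z$.

**Targets.** Each register has two *targets*. If $A$ is Boolean, then
$$T_1(A)=S(A),\qquad T_2(A)=A .$$
If $B$ is Boolean, then
$$T'_1(B)=P(B)\ \text{ provided that } B\ne\mathbf 1,\qquad T'_2(B)=B .$$
In all remaining cases the target is the symbol $\bot$.

**Evaluating a circuit.** We now compute the targets of $A$. We use a list of *gates* $g=1,\dots,G$. Gate $g$ consists of three relays $o_{g,0},o_{g,1},o_{g,2}$ and has an *argument* $\sigma_g$. The argument is either $2A_i$ for some $i$, or the sum of two (possibly equal) relays of earlier gates. The gate is *correct* if $\sigma_g\in\{0,1,2\}$, the relay $o_{g,\sigma_g}$ equals $1$, and the other two relays equal $0$.

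Gates of the first kind decode a settled register into bits. In a gate of the second kind, $o_{g,0}$ is the NOR of two bits. So we can construct polynomially many gates, and designate relays $w^j=(w^j_1,\dots,w^j_n)$ and $\kappa_j$ for $j=1,2$, with the following property. Whenever all gates are correct, $\kappa_j=1$ if $T_j(A)=\bot$, and otherwise $\kappa_j=0$ and $w^j=T_j(A)$.

Define
$$L_j=\mathrm{pos}(B)-\mathrm{pos}(w^j)-\kappa_j ,$$
$$e_g=\sigma_g-o_{g,1}-2o_{g,2},\qquad f_g=1-\sigma_g+o_{g,2}-o_{g,0}.$$
Both $e_g$ and $f_g$ vanish at a correct gate. With $M=2000$ and $\lambda=M^{-G-1}$, let
$$U_1=\sum_{g=1}^G M^{-g}(e_g-4f_g)+\lambda L_1,\qquad U_2=\sum_{g=1}^G M^{-g}f_g+\lambda L_2 .$$
The relays of gate $g$ are connected as follows.

| relay | listens to | threshold | middle value |
|---|---|---|---|
| $o_{g,0}$ | $U_2$ | $M^{-g}/40$ | $1/2$ |
| $o_{g,1}$ | $U_1$ | $M^{-g}/8$ | $1/2$ |
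| $o_{g,2}$ | $U_1$ | $M^{-g}/4$ | $3/4$ |

To achieve this, we apply Lemma 3.2 to $U_j$ and the dial $r_j$. We take $H_1=\lambda\varepsilon/2$ and $H_2=\lambda\varepsilon$, followed by the thresholds for $U_j$ from the table, all of which are larger. We take $c_1=1$ and $c_2=2$, and place the remaining $c_i$ evenly in $(2,4)$.

**Lemma 3.3.** If $A$ is settled, then every gate is correct, and so $U_j=\lambda L_j$ for $j=1,2$.

*Proof.* We first record a fact about copying.

> Suppose that $z\in R(T-z+\eta;\,h,\frac12)$, where $T\in[0,1]$ and $|\eta|\le0.01<h\le\frac18$. Then $|T-z|\le h+0.01$. If moreover $T\in\{0,1\}$, then $z=T$.

Indeed, if $z<T$ then (R2) gives $T-z\le h-\eta$, and if $z>T$ then (R1) gives $z-T\le h+\eta$. If $T=0$, this shows that $z<1/2$. Then $z>0$ would give $-z+\eta\ge h$ by (R3), which is impossible. The case $T=1$ is symmetric.

We now use induction on $g$, and drop the subscript $g$. The earlier gates are correct, so $\sigma\in\{0,1,2\}$ and those gates contribute nothing to $U_1$ or $U_2$. The quantities $e-4f$, $f$, and $L_j$ have absolute value at most $11$, for every gate and all relay values. Hence
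$$t:=M^gU_1=e-4f+\eta_1,\qquad M^gU_2=f+\eta_2,$$
where $|\eta_1|,|\eta_2|\le 11/(M-1)<0.01$. Scaling by $M^g$, we have
$$o_0\in R(f+\eta_2;\tfrac1{40},\tfrac12),\qquad o_1\in R(t;\tfrac18,\tfrac12),\qquad o_2\in R(t;\tfrac14,\tfrac34).$$
We show that $o_2$ has the right value by considering three cases.

- **$\sigma=0$.** Here $f\ge0$ and $e\le-2o_2$, so $t\le-2o_2+0.01$. Thus $0<o_2<3/4$ contradicts (R3), and $o_2\ge3/4$ contradicts (R1). So $o_2=0$.

- **$\sigma=1$.** Here $f=o_2-o_0$, and the copying fact gives $|f|\le0.035$. So $t$ is within $0.15$ of $1-o_1-2o_2$. If $o_2\ge3/4$, then $t\le-0.35$, contradicting (R1). If $0<o_2<3/4$, then $t\ge1/4$ by (R3). This forces $o_1=1$, and hence $t\le0.15$, a contradiction. So $o_2=0$.

- **$\sigma=2$.** Here $f\le o_2-1$, so $t\ge6(1-o_2)-o_1-0.01$. If $o_2\le3/4$, then $t\ge0.49$, contradicting (R2). If $3/4<o_2<1$, then $t\le-1/4$ by (R4). This forces $o_1=0$, and hence $t\ge-0.01$, a contradiction. So $o_2=1$.

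Now $f=T-o_0$, where $T=1-\sigma+o_2\in\{0,1\}$ is the right value for $o_0$. The copying fact gives $o_0=T$, so $f=0$. Finally $t=T'-o_1+\eta_1$, where $T'=\sigma-2o_2\in\{0,1\}$ is the right value for $o_1$. The copying fact gives $o_1=T'$. ∎

**Reading the comparisons.** Once the gates are correct, the dial $r_j$ reports how $B$ compares with the target $T_j(A)$. Let
$$\rho(t)=\min\{1,\max\{0,(t+1)/2\}\} .$$
Let $\gamma$ be the odd continuous function that equals $0$ on $[0,1]$, equals $8(r-1)$ on $[1,2]$, and equals $8$ on $[2,4]$. Define
$$\alpha=\rho(a),\qquad\beta=\rho(b),\qquad p_j=\rho(b+\gamma(r_j)).$$

**Lemma 3.4.** Suppose that $A$ is settled, and let $w=T_j(A)$.

1. If $w=\bot$, then $p_j=0$.
2. If $w=B$, then $p_j=\beta$.
3. Otherwise $p_j=1-w_i$, where $i$ is the first index at which $w$ and $B$ differ.

*Proof.* We have $U_j=\lambda L_j$ by Lemma 3.3. Lemma 3.2, applied to $c_1$ and $c_2$, gives
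$$L_j\ge0\Rightarrow r_j>-1,\qquad L_j\le0\Rightarrow r_j<1,\qquad L_j>\varepsilon\Rightarrow r_j>2,\qquad L_j<-\varepsilon\Rightarrow r_j<-2 .$$
In the first case $L_j\le1/3-1<-\varepsilon$, so $\gamma(r_j)=-8$ and $p_j=0$. In the second case $L_j=0$, so $\gamma(r_j)=0$.

In the third case, suppose that $w_i=0$. By Lemma 3.1, either $\gamma(r_j)=8$, or $\gamma(r_j)\ge0$ and $b>2$. Either way $p_j=1$. The case $w_i=1$ is symmetric. ∎

We repeat the construction with the roles of $A$ and $B$ exchanged, using new gates, the targets $T'_j(B)$, and the dials $r'_j$. This gives values $q_j=\rho(a+\gamma(r'_j))$. Lemma 3.4 holds for them with $B,A,T'_j,\alpha$ in place of $A,B,T_j,\beta$.

**The vector field.** It remains to define the forces on $a$ and $b$. Think of $A$ as selecting a row of a large grid, and of $B$ as selecting a column. We define two complex-valued functions, each of which winds once around the origin when we cross one of its wires. The wires of $\Theta_1$ are L-shaped, with corners at the cells $(u,S(u))$. The wires of $\Theta_2$ have corners at the cells $(u,u)$. In $\overline{\Theta_1}\Theta_2$ the overlapping parts cancel, and what remains is a drawing of the End-of-Line graph.

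Formally, let $E(t)=\exp(2\pi\mathrm i t)$ and $\chi(t)=\min\{1,\max\{0,2-|t|\}\}$. For $j=1,2$ define
$$
\begin{aligned}
\Theta_j={}&\chi(a)\chi(b)\,E(\alpha p_j+\beta q_j-p_jq_j)+\chi(a)(1-\chi(b))\,E(\alpha p_j)\\
&+(1-\chi(a))\chi(b)\,E(\beta q_j)+(1-\chi(a))(1-\chi(b))\,E(0).
\end{aligned}
$$
This is a convex combination of four complex numbers of modulus one. We will use two observations, together with their counterparts for $b$. If $\chi(a)>0$ then $A$ is settled, by Lemma 3.1. If $\chi(a)<1$ then $\alpha\in\{0,1\}$.

**Lemma 3.5.** If neither $A$ nor $B$ is an end, then $|\Theta_1|=|\Theta_2|=1$.

*Proof.* We first claim that $B=T_j(A)$ if and only if $A=T'_j(B)$. This is clear for $j=2$.

Suppose that $B=T_1(A)=S(A)$. Since $A$ is not an end, $P(B)=A$. If $B=\mathbf 1$, then $A=\mathbf 1$ and $S(\mathbf 1)=\mathbf 1$, which is excluded. So $T'_1(B)=A$. Conversely, suppose that $A=T'_1(B)$. Then $B\ne\mathbf 1$ and $B$ is not an end, so $S(A)=B$. This proves the claim.

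It now suffices to show that all terms of $\Theta_j$ with positive weight have the same value.

- Suppose that $B=T_j(A)$. Both registers are Boolean, so $p_j=\beta$ and $q_j=\alpha$ by Lemma 3.4. The first three terms all have value $E(\alpha\beta)$. The fourth has positive weight only if $\alpha,\beta\in\{0,1\}$, and then $E(\alpha\beta)=E(0)$.

- Suppose that $B\neq T_j(A)$, and hence $A\ne T'_j(B)$. Let $\tilde p=p_j$ if $\chi(a)>0$, and $\tilde p=0$ otherwise. Define $\tilde q$ from $q_j$ and $\chi(b)$ in the same way. By Lemma 3.4, $\tilde p,\tilde q\in\{0,1\}$. Every term with positive weight has value $E(\alpha\tilde p+\beta\tilde q)$. For the first term, this is because $\tilde p\tilde q$ is an integer. For the others, it is because $\alpha\tilde p$ is an integer when $\chi(a)<1$, and $\beta\tilde q$ is an integer when $\chi(b)<1$. ∎

**The boundary.** We multiply by a further phase, so that the field points inwards on the boundary of the $(a,b)$-square. Let $\xi=(a+4)/8$, $\zeta=(b+4)/8$, and $\nu=\max\{a-3,0\}$. Define
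$$\Phi=\overline{\Theta_1}\,\Theta_2\cdot E\Big(\tfrac18+\tfrac{\xi-\zeta}{4}-\tfrac{\xi\zeta}{2}+\nu(\zeta-p_2)\Big).$$

**Lemma 3.6.** Suppose that neither $A$ nor $B$ is an end. Then $|\Phi|=1$, and the following hold.

| side | value of $\Phi$ | consequence |
|---|---|---|
| $a=-4$ | $E(\frac18-\frac\zeta4)$ | $\mathrm{Re}\,\Phi\ge 1/\sqrt2$ |
| $a=4$ | $E(\frac38+\frac\zeta4)$ | $\mathrm{Re}\,\Phi\le -1/\sqrt2$ |
| $b=-4$ | $E(\frac18+\frac\xi4)$ | $\mathrm{Im}\,\Phi\ge 1/\sqrt2$ |
| $b=4$ | $E(-\frac18-\frac\xi4)$ | $\mathrm{Im}\,\Phi\le -1/\sqrt2$ |

*Proof.* Lemma 3.5 gives $|\Phi|=1$. Lemmas 3.1 and 3.4 imply the following for settled $A$. If $b=-4$, then $p_j=0$. If $b=4$, then $p_j=1$ when $T_j(A)\ne\bot$, and $p_j=0$ otherwise. The same holds for $q_j$ when $B$ is settled and $a=\pm4$.

*The sides $b=\pm4$.* Here $\chi(b)=0$, so $\Theta_j=\chi(a)E(\alpha p_j)+1-\chi(a)$. The targets $T_1(A)$ and $T_2(A)$ are either both $\bot$ or both strings, so $p_1=p_2$ whenever $\chi(a)>0$. Hence $\overline{\Theta_1}\Theta_2=1$. If $\nu>0$ then $A=\mathbf 1$, and so $p_2=\zeta$. Thus $\nu(\zeta-p_2)=0$, and substituting $\zeta\in\{0,1\}$ gives the stated values.

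*The side $a=-4$.* Here $\chi(a)=0$, and $q_1=q_2=0$ whenever $\chi(b)>0$. So $\Theta_1=\Theta_2=1$. Substituting $\xi=\nu=0$ gives the stated value.

*The side $a=4$.* Here $A=\mathbf 1$ and $\Theta_j=\chi(b)E(\beta q_j)+1-\chi(b)$. We claim that $\overline{\Theta_1}\Theta_2=E(p_2)$.

If $B\ne\mathbf 1$, then $q_1=q_2$ whenever $\chi(b)>0$, so $\overline{\Theta_1}\Theta_2=1$. Also $p_2=0$, by the third case of Lemma 3.4. If $B=\mathbf 1$, then $q_1=0$, $q_2=1$, and $p_2=\beta$. So $\Theta_1=1$ and $\Theta_2=E(\beta)$, since $\chi(b)<1$ implies $E(\beta)=1$. This proves the claim. Substituting $\xi=\nu=1$ gives the stated value. ∎

**Implementing the field.** Note that $\Phi$ is a continuous function of the six dials, and that its formula does not depend on the End-of-Line instance. So a gadget of constant size can approximate it.

**Lemma 3.7.** Let $f:[-4,4]^6\to\mathbb R$ be continuous. There are finitely many steps $z$ with rational affine inputs, and a rational affine function $F$, such that $|F(z)-f(x)|\le1/2$ for all $x$ and all values of the steps permitted at $x$.

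*Proof.* By the Stone–Weierstrass theorem, $f$ is within $1/4$ of a rational polynomial. By polarization, this polynomial can be written as $\sum_{l=1}^k f_l(\ell_l(x))$, where each $\ell_l$ is a rational linear form and each $f_l$ is a univariate rational polynomial.

For each $l$, choose rationals $t_0<\dots<t_K$ such that $[t_0,t_K]$ contains the range of $\ell_l$, and $f_l$ varies by at most $1/(4k)$ between consecutive points. For $0<i<K$, add a step $z_i$ with input $\ell_l(x)-t_i$. Then
$$f_l(t_0)+\sum_{0<i<K}\big(f_l(t_i)-f_l(t_{i-1})\big)z_i$$
is within $1/(4k)$ of $f_l(\ell_l(x))$. This remains true when $\ell_l(x)=t_i$ and $z_i$ is fractional. Let $F$ be the sum of these expressions over $l$. ∎

**Completing the proof.** We apply Lemma 3.7 to $\mathrm{Re}\,\Phi$ and $\mathrm{Im}\,\Phi$, and use the resulting functions as the forces on $a$ and $b$, respectively. The whole system can be built in polynomial time, and its numbers have $O(G+n)$ bits.

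Take any solution, and suppose that neither $A$ nor $B$ is an end. If $(a,b)$ is in the interior of the square, then both forces are zero. This gives $|\Phi|\le1/\sqrt2$, contradicting Lemma 3.6. If $(a,b)$ is on a side, then the corresponding force points strictly inwards, by Lemma 3.6 and because $1/\sqrt2>1/2$. This contradicts Definition 2.1. So $A$ or $B$ is an end, and we have proved the following.

**Theorem 3.8.** Finding a solution of a relay system is PPAD-hard.

## 4 Hardness for subdivided stars

We now turn a relay system into a game.

**Relay gadgets.** Relay $i$ is implemented by two adjacent two-action players. The *inner* player $I_i$ has strategy $z_i$, and the *outer* player $O_i$ has strategy $\hat z_i$. The gain of $I_i$ is $\ell_i(x)+h_i(2\hat z_i-1)$, and the gain of $O_i$ is $z_i-\mu_i$.

**Lemma 4.1.** If both players are best responding, then $z_i\in R(\ell_i(x);h_i,\mu_i)$.

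*Proof.* Let $t=\ell_i(x)$. If $z_i>0$, then $t\ge-h_i(2\hat z_i-1)\ge-h_i$, which is (R1). If in addition $z_i<\mu_i$, then $\hat z_i=0$, so $t\ge h_i$, which is (R3). Conditions (R2) and (R4) are symmetric. ∎

**Two-action games.** Represent dial $j$ by a two-action player with strategy $(x_j+4)/8$ and gain $F_j(z)$. Its best-response condition is exactly the condition in Definition 2.1. So every equilibrium gives a solution, which also shows that solutions exist. The six dial players are adjacent only to inner players, and we obtain the following.

**Theorem 4.2.** It is PPAD-complete to find a Nash equilibrium of a two-action polymatrix game, even if the graph becomes a matching after six vertices are deleted.

**Vector players.** To obtain a tree, we give all six dials to one player. A *vector player of radius $R\ge1$* has actions $0,\dots,6$. Its strategy $\pi$ encodes the point $x\in\mathbb R^6$ with
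$$x_j=-(R+1)+12(R+1)\pi_j .$$
The possible points form a simplex $D_R$. This simplex contains $[-R,R]^6$ in its interior, and it is contained in $[-22R,22R]^6$.

The player has *gradient* $g\in\mathbb R^6$ if action $0$ has payoff $0$ and action $j\geq 1$ has payoff $g_j$. Its best responses are then the maximisers of $\langle g,x\rangle$ over $D_R$.

**The game.** The centre is a vector player of radius $4$. We add twelve steps to keep it inside the cube: for each $j$, the step $z_j^+$ has input $x_j-4$, and the step $z_j^-$ has input $-4-x_j$. Let $K$ be a rational number exceeding every $|F_j|$ on $[0,1]^N$. The centre has gradient
$$g_j=F_j(z)-Kz_j^++Kz_j^- .$$
Every relay, including the twelve new steps, is implemented by a leg $I_i,O_i$. The interaction graph is a subdivided star.

**Lemma 4.3.** Every equilibrium of this game gives a solution of the relay system.

*Proof.* The relays are handled by Lemma 4.1. If $x_j>4$, then $g_j<0$. Action $j$ is then worse than action $0$, so $x_j=-5$, a contradiction. Hence $x_j\le4$ for all $j$, and $\pi_1+\dots+\pi_6\le 54/60$. So action $0$ is played, which implies $g_j\le0$ for all $j$.

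If $x_j<-4$, then $g_j>0$, another contradiction. So $x\in[-4,4]^6$. Every action is therefore played, and $g=0$.

If $x_j>-4$, then $z^-_j=0$ and $F_j(z)=Kz_j^+\ge0$. If $x_j<4$, then $z_j^+=0$ and $F_j(z)=-Kz_j^-\le0$. ∎

Together with Theorem 3.8, this gives our main hardness result.

**Theorem 4.4.** It is PPAD-complete to find a Nash equilibrium of a polymatrix game on a subdivided star, even if the centre has seven actions and all other players have two.

## 5 PPAD hardness for paths

We now unroll the game of Theorem 4.4 into a path. Let that game have $N$ legs, and write the gradient of the centre as $y^0+\sum_{i}z_iw_i$, where $y^0,w_i\in\mathbb Q^6$. Let $W\ge1$ bound the absolute values of the entries of these vectors. The plan is to pass the centre's point along the path in one direction, and partial sums of its gradient in the other.

We replace the centre with vector players $X_1,Y_1,\dots,X_N,Y_N,X_{N+1}$, whose points are $x^i$ and $y^i$.

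- For $i\le N$, player $X_i$ has radius $4\cdot30^{N+1-i}$ and gradient $y^{i-1}+z_iw_i-y^i$.
- Player $Y_i$ has radius $30^iW$ and gradient $x^i-x^{i+1}$.
- Player $X_{N+1}$ has radius $4$ and gradient $y^N$.

The legs are unchanged, except that $I_i$ reads $x^i$ in place of $x$.

**Lemma 5.1.** In every equilibrium, $x^i=x^{i+1}$ and $y^i=y^{i-1}+z_iw_i$ for all $i\le N$.

*Proof.* Let $\bar x=x^{i+1}$ and $\bar y=y^{i-1}+z_iw_i$. By the choice of radii, $\bar x$ is in the interior of the simplex of $X_i$, and $\bar y$ is in the interior of the simplex of $Y_i$. The best-response conditions give
$$\langle\bar y-y^i,\;x^i-\bar x\rangle\ge0,\qquad\langle x^i-\bar x,\;y^i-\bar y\rangle\ge0 .$$
The two left-hand sides are negatives of each other, so both are zero. Thus $\bar x$ is also a best response for $X_i$, and $\bar y$ is also a best response for $Y_i$. A linear function that is maximised at an interior point is zero. Hence $\bar y-y^i=0$ and $x^i-\bar x=0$. ∎

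So $X_{N+1}$ and the legs form an equilibrium of the game on the subdivided star.

Finally, following DFS, we merge $X_i$ with $O_i$, and $Y_i$ with $I_i$. A merged player chooses one action for each of its two members, and receives the sum of their payoffs. It has $14$ actions, and the resulting graph is a path. The two members are not adjacent, so a pair of actions is a best response exactly when each action is one. The marginals of an equilibrium therefore form an equilibrium of the game before merging.

**Theorem 5.2.** It is PPAD-complete to find a Nash equilibrium of a polymatrix game on a path, even if every player has at most fourteen actions.

## 6 The dichotomy

In this section we show that paths and subdivided stars are the only obstacles to tractability.

**The algorithm.** If a graph has a small vertex cover, then the best responses of all other players depend on a point in constant dimension.

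**Lemma 6.1.** Fix $k$ and $m$. An equilibrium can be found in polynomial time if every player has at most $m$ actions and every component of the graph has a vertex cover of size at most $k$.

*Proof.* We solve each component separately. The endpoints of a maximal matching form a vertex cover $C$ of size at most $2k$. For $v\notin C$, the payoff difference between any two actions is an affine function of the strategies of $C$, which lie in $\mathbb R^{2km}$.

In fixed dimension, these affine functions have polynomially many sign patterns. We list the patterns by adding one function at a time and testing feasibility by linear programming. Each pattern determines the set $Q_v$ of best responses of every $v\notin C$.

For each pattern, we try all of the constantly many choices of nonempty action sets $Q_v$ for $v\in C$. For each choice, we look for a strategy profile in which every player $v$ uses only actions in $Q_v$, and all actions in $Q_v$ are best responses. This is a linear program, because payoffs are affine in the other players' strategies. Every feasible point is an equilibrium. Since an equilibrium exists, one of the programs is feasible. ∎

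**Unavoidable subgraphs.** For the converse, we need to locate hard graphs inside an arbitrary class, and to do so efficiently.

**Lemma 6.2.** A connected graph of diameter at most $D$ that has no subgraph $S_k$ has a vertex cover of size at most $(2k)^D$.

*Proof.* For a vertex $v$, consider the edges that avoid $v$ and have an endpoint adjacent to $v$. Any $k$ disjoint such edges would give a copy of $S_k$ centred at $v$. So the endpoints of a maximal disjoint family form a set $C(v)$, of size at most $2k-2$, that meets all of these edges.

Fix a vertex $v_0$. Let $Z_0=\{v_0\}$ and $Z_{i+1}=Z_i\cup\bigcup_{v\in Z_i}C(v)$, so that $|Z_i|\le(2k)^i$. We claim that $Z_i$ meets every edge that has an endpoint within distance $i$ of $v_0$. This is clear for $i=0$.

For the inductive step, let $uw$ be an edge with $u$ at distance $i+1$, and let $u'$ be a neighbour of $u$ at distance $i$. By induction, $Z_i$ contains $u$ or $u'$. If it contains $u$, we are done. If it contains $u'$, then either $w=u'$ or $C(u')$ meets $uw$. This proves the claim, and so $Z_D$ is a vertex cover. ∎

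**Lemma 6.3.** Let $\mathcal C$ be a hereditary class whose connected members have unbounded vertex cover number. Then either $\mathcal C$ contains all paths, or there is an algorithm that, given $N$, takes time polynomial in $N$ and outputs a graph in $\mathcal C$ together with a copy of $S_N$ in it.

*Proof.* Shortest paths are induced subgraphs. So if the connected members have unbounded diameter, then $\mathcal C$ contains all paths.

Otherwise, by Lemma 6.2, members of $\mathcal C$ contain arbitrarily large subdivided stars as subgraphs. In such a subgraph, colour each pair of legs $i<j$ by the labelled graph induced on $(c,u_i,v_i,u_j,v_j)$. There are finitely many colours. By Ramsey's theorem, for every $N\geq2$ we can find $N$ legs whose pairs all have one colour $\tau$. Together with the centre, these legs induce a graph $H(N,\tau)\in\mathcal C$ that depends only on $N$ and $\tau$.

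Some colour $\tau$ occurs for infinitely many $N$. Since $H(N,\tau)$ is an induced subgraph of $H(N+1,\tau)$, we have $H(N,\tau)\in\mathcal C$ for every $N$. The algorithm has this $\tau$ built in and outputs $H(N,\tau)$. ∎

In the first case of Lemma 6.3 we apply Theorem 5.2. In the second case we apply Theorem 4.4, and extend the game to the output graph using zero matrices. Combining this with Lemma 6.1 gives the classification.

**Theorem 6.4.** Let $\mathcal C$ be a hereditary class of graphs, and fix $m\ge14$. If the connected graphs in $\mathcal C$ have bounded vertex cover number, then $\mathrm{Nash}(\mathcal C,m)$ is solvable in polynomial time. Otherwise, it is PPAD-complete. If $\mathcal C$ omits some path, then the same statement holds for every $m\ge7$.

## 7 Conclusions and Future Work

We have classified the hereditary graph classes on which polymatrix games with a sufficiently large constant number of actions can be solved exactly.

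- Bounded vertex cover number in each component gives a polynomial-time algorithm.
- Every other class is PPAD-complete, because it contains all paths or has arbitrarily large subdivided stars as subgraphs.
- With only two actions, the problem is still PPAD-complete on graphs of bounded treedepth.

Theorem 6.4 needs some lower bound on $m$, since two-action games on paths are tractable [11]. We have not tried to find the smallest such bound. In particular, our results do not settle the questions of DFS about two-action games on general trees, or about three-action games on paths. It would also be interesting to know whether the problem is fixed-parameter tractable in the vertex cover number, since the exponent in Lemma 6.1 grows with $k$.
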